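\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{H^{*,*}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The motivic cohomology of $BSO_{2m}$]
{The motivic cohomology of $BSO_{2m}$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harada and Nakada which describes the
classes in the mod $2$ motivic cohomology of $BSO_{2m}$ over $\C$ that vanish
in singular cohomology. It consists in computing, by induction on $m$, the
homology of one complex which compares $BSO_{2m}$ with $BO_{2m}$.
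\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a linear algebraic group over $\C$, and let $BG$ be its geometric
classifying space, constructed by B.~Totaro~\cite{Tot99} and by F.~Morel and
V.~Voevodsky~\cite{MoV}. For a smooth scheme $X$ over $\C$ put
$H^{p,j}(X)=H^p(X,\mathbb{Z}/2(j))$. As in~\cite{HN}, a class in this group is
said to have \emph{degree} $p$ and \emph{weight} $2j-p$. The classes of weight
$0$ form the Chow ring modulo $2$, and the cycle class map extends to the
realization
\[
t\colon H^{p,j}(X)\longrightarrow H^p(X(\C),\mathbb{Z}/2).
\]
By $\Ker t$ we mean the sum of the kernels in all bidegrees.

For $BO_n$ and $BSO_{2m+1}$ this kernel is zero, by work of
N.~Yagita~\cite{Yag}. For $BSO_{2m}$ with $m\geq2$ it is already nonzero in
weight $0$. This goes back to Totaro's study of $SO_4$~\cite{Tot97}. The
relevant cycle was constructed by D.~Edidin and W.~Graham~\cite{EG95}, and the
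Chow ring was computed by R.~Pandharipande~\cite{Pan} for $m=2$ and by
R.~Field~\cite{Fie} for all $m$. L.~A.~Molina Rojas and A.~Vistoli~\cite{MV}
recovered it by stratifying the standard representation, following a method of
G.~Vezzosi~\cite{Vez}. Yagita applied the same stratification to motivic
cohomology. He computed $\HH(BSO_4)$ and found further elements of $\Ker t$ in
degree $2m$. M.~Harada and M.~Nakada then determined the whole kernel.

Write $c_k$ for the Chern classes of the standard representation, $\tau$ for the
generator of $H^{0,1}(\Spec\C)$, and $P_{2m}=\F[c_2,c_4,\dots,c_{2m}]$.

\begin{theorem}[Harada--Nakada \cite{HN}]\label{main}
Let $m\geq2$.
\begin{enumerate}[(1)]
\item There are classes $y_{i,m}\in H^{2m,m+i}(BSO_{2m})$, $0\leq i\leq m-2$,
such that the kernel of realization on $\HH(BSO_{2m})$ is the free module
\[
\Ker t=\F[c_2,c_4,\dots,c_{2m}]\{y_{0,m},\dots,y_{m-2,m}\}.
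\]
\item Let $\mathfrak a$ be the ideal generated by the classes of positive
weight, the odd Chern classes, and $y_{0,m}$. Then
\[
\HH(BSO_{2m})=P_{2m}\oplus\mathfrak a
\quad\text{and}\quad \mathfrak a\cdot\Ker t=0 .
\]
In particular $\tau y_{i,m}=0$ and $y_{i,m}y_{k,m}=0$ for all $i$ and $k$.
\end{enumerate}
\end{theorem}

Part (2) is the precise form of the multiplicative relations announced
in~\cite{HN}. By (1), each $y_{i,m}$ is the only nonzero element of $\Ker t$ in
its bidegree. In 3.2 we check that it is the class defined in~\cite{HN}.

We keep two things from the earlier work: the stratification, and the
observation in~\cite[3.1]{HN} that the kernel for $SO_{2m+2}$ comes from a
cokernel of restriction for $SO_{2m}$. The difficulty is to compute this
cokernel. In~\cite{HN} this is done through the filtration by weight on singular
cohomology. That argument uses Milnor operations, Yagita's description of
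$\HH(BO_n)$ in terms of W.~S.~Wilson's decomposition~\cite{Wil}, a strictness
theorem for the filtrations, and estimates for the weights of products of
symmetric functions.

None of these is needed here. For even $n$ we regard the cokernel as the
zeroth homology of the complex
\[
\cdots\xrightarrow{w_1}\HH(BO_n)/c_1\xrightarrow{w_1}\HH(BO_n)/c_1
\longrightarrow\HH(BSO_n),
\]
which is modelled on the usual periodic resolution over an exterior algebra on
one generator. The same complex on the open stratum is exact. Hence its homology
for $n$ is determined by its homology for $n-2$, and the only explicit
calculation is for $n=2$. What we need about $BO_n$ is proved in 1.3 by a
dimension count. Thus the paper relies only on the general properties of motivic
cohomology listed in 1.0 and 1.1 and on classical characteristic classes.

\subsection{Conventions}
All cohomology has coefficients in $\F=\mathbb{Z}/2$. We write $M/c$ for $M/cM$,
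and $\Lambda\{a,b,\dots\}$ for the free $\Lambda$-module on $a,b,\dots$.

The group $O_n$ preserves the form $q=\sum x_k^2$ on $V=\mathbb{A}^n$, with
basis $e_1,\dots,e_n$. The subgroups $O_{n-1}$ and $O_{n-2}$ act on the last
$n-1$ and $n-2$ coordinates. Restriction from $O_n$ to $SO_n$ is denoted by
$\epsilon^*$. We put
\[
R_n=\HH(BO_n),\qquad A_n=R_n/c_1,\qquad S_n=\HH(BSO_n).
\]

\section{Preliminaries}
\setcounter{subsection}{-1}
\subsection{Motivic cohomology and realization}
Realization is multiplicative, $\HH(\Spec\C)=\F[\tau]$, and $t(\tau)=1$.
Voevodsky's theorem~\cite[Theorems 6.1 and 7.4]{Voe2}, together with the
comparison of \'etale and singular cohomology, gives
\begin{equation}\label{BL}
t\colon H^{p,j}(X)\xrightarrow{\ \cong\ }H^p(X(\C))
\qquad\text{for } j\geq\max(p,0).
\end{equation}
Consequently there are no classes of negative degree, and $\Ker t$ consists of
the classes killed by a power of $\tau$. The words \emph{torsion} and
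\emph{torsion-free} will always refer to $\tau$.

Recall from~\cite{MS} that $H^*(BO_n)=\F[w_1,\dots,w_n]$, that restriction to
the diagonal subgroup $\mu_2^n$ identifies this ring with the symmetric
polynomials, that $H^*(BSO_n)=H^*(BO_n)/w_1$, and that $t(c_k)=w_k^2$. By
\eqref{BL} we may regard $w_k$ as a motivic class of bidegree $(k,k)$, and then
$w_1^2=\tau c_1$. For $n\geq2$ we have in both $R_n$ and $S_n$:
\begin{equation}\label{div}
\text{if $c_nz$ is torsion, then $z$ is torsion.}
\end{equation}
Indeed $t(c_n)=w_n^2$ is not a zero divisor.

We shall use the following form of the graded Nakayama lemma.

\begin{lemma}\label{nak}
Let $n$ be even, and let $M$ be a graded $P_n$-module, zero in negative degrees,
on which $c_n$ acts injectively. Homogeneous elements whose images form a
$P_{n-2}$-basis of $M/c_n$ form a $P_n$-basis of $M$.
\end{lemma}

\begin{proof}
They generate $M$ by induction on the degree. In any relation among them all
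coefficients are divisible by $c_n$, and $c_n$ can be cancelled. Repeating this
shows that the coefficients vanish.
\end{proof}

\subsection{Equivariant motivic cohomology}
For a smooth $G$-scheme $X$ one sets $H^{p,j}_G(X)=H^{p,j}((E\times X)/G)$,
where $E$ is an open subset of a representation, $G$ acts freely on $E$, and the
complement of $E$ has large codimension~\cite{EG98}. We abbreviate
$\HH_G(\Spec\C)=\HH(BG)$ to $\HH_G$. The following standard properties are
inherited from smooth schemes; see~\cite{MVW,Deg} and
compare~\cite[\S2]{MV}.

\begin{enumerate}[(a)]
\item For a subgroup $\Gamma\subset G$ we have
$\HH_G(G\times^\Gamma X)=\HH_\Gamma(X)$. Pullback to an affine bundle is an
isomorphism. In particular $\HH_{G\ltimes W}=\HH_G$ when $W$ is a vector group
with a linear action of $G$.
\item A smooth invariant closed subscheme $Z\subset X$ of codimension $d$ gives
a long exact sequence of $\HH_G(X)$-modules
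\[
\to H^{p-2d,j-d}_G(Z)\to H^{p,j}_G(X)\to H^{p,j}_G(X\smallsetminus Z)
\xrightarrow{\delta}H^{p+1-2d,j-d}_G(Z)\to,
\]
compatible with restriction to subgroups. The first map followed by restriction
to $Z$ is multiplication by the top Chern class of the normal bundle. If $d=1$
and $Z$ is connected, $\delta$ takes the class of an invariant unit to its order
along $Z$.
\item We have $\HH(X\times\Gm)=\HH(X)\{1,x\}$, where $x\in H^{1,1}$ is the class
of the coordinate, and $x^2=0$. Also
\[
\HH_{G\times\Gm}=\HH_G[\theta],\qquad
\HH_{G\times\mu_2}=\HH_G[u,v]/(u^2+\tau v),
\]
where $\theta,v\in H^{2,1}$ are the first Chern classes of the standard
characters and $u\in H^{1,1}$ \cite[Theorem 6.10]{Voe1}.
\item Equivariant projective morphisms of smooth schemes have push-forwards,
which for closed immersions are the first maps in (b). They satisfy the
projection formula and commute with restriction to open subsets and to
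subgroups.
\end{enumerate}

\subsection{The stratified method}
We recall the strata used in \cite{MV,Yag,HN}. Let $G_n$ be either $O_n$ with
$n\geq2$ or $SO_n$ with $n\geq3$, and put
\[
U=V\smallsetminus\{0\},\qquad C=U\cap\{q=0\},\qquad B=\{q\neq0\}.
\]
The origin in $V$ gives the long exact sequence
\begin{equation}\label{loc1}
\to H^{p-2n,j-n}_{G_n}\xrightarrow{c_n}H^{p,j}_{G_n}\to H^{p,j}_{G_n}(U)
\to H^{p+1-2n,j-n}_{G_n}\to .
\end{equation}
The function $q$ is a reduced equation for the smooth divisor
$\iota\colon C\to U$. By Witt's theorem $G_n$ is transitive on $C$, and the
stabilizer of $e_1+\sqrt{-1}\,e_2$ is $G_{n-2}\ltimes\mathbb{A}^{n-2}$. So
$\HH_{G_n}(C)=\HH_{G_{n-2}}$, and we get
\begin{equation}\label{loc2}
\to H^{p-2,j-1}_{G_{n-2}}\xrightarrow{\iota_*}H^{p,j}_{G_n}(U)
\xrightarrow{\rho}H^{p,j}_{G_n}(B)\xrightarrow{\delta}
H^{p-1,j-1}_{G_{n-2}}\to .
\end{equation}
Here $\HH_{G_n}$ acts on $\HH_{G_{n-2}}$ by restriction, and the sequences for
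the two groups are compatible with $\epsilon^*$.

Both groups are transitive on the anisotropic lines. The stabilizer of $\C e_1$
is $O_1\times O_{n-1}$ in $O_n$, and $\{(\det g,g)\}\cong O_{n-1}$ in $SO_n$.
They act on $\C e_1\smallsetminus\{0\}=\Gm$ through $O_1$, and $\Gm/O_1$ is a
copy of $\Gm$ with coordinate $q$. By (a) and (c),
\begin{equation}\label{open}
\HH_{O_n}(B)=R_{n-1}\{1,x\},\qquad \HH_{SO_n}(B)=\HH_{O_{n-1}}(\Gm),
\end{equation}
where $x$ is the class of $q$, and $O_{n-1}$ acts on $\Gm$ by $\det$. We have
$x^2=0$ and $\delta(x)=1$. The map $\epsilon^*$ between these two rings is
$R_{n-1}$-linear, since $g\mapsto(\det g,g)$ is a section of the projection to
$O_{n-1}$.

Over $B$ the bundle $V$ is the orthogonal sum of the tautological line and its
complement. The line has a nowhere vanishing section, and its unit vectors form
the double cover $\sqrt q$. So its $c_1$ is $0$ and its $w_1$ is $x$. Marking
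the classes of $R_{n-1}$ with a prime, the Whitney formula gives
\begin{equation}\label{whit}
c_1=c_1',\qquad w_k=w_k'+xw_{k-1}'\qquad\text{in }\HH_{O_n}(B).
\end{equation}

\subsection{$\HH(BO_n)$}
By (c), the motivic cohomology of $B\mu_2^n$ is
\[
L_n=\F[\tau,u_1,v_1,\dots,u_n,v_n]/(u_k^2+\tau v_k)_{1\le k\le n}.
\]
It is a subring of $\F[\tau^{\pm1},u_1,\dots,u_n]$, and it is free over
$\F[\tau,v_1,\dots,v_n]$. The classes $w_k$ and $c_k$ restrict to the elementary
symmetric functions of the $u$'s and of the $v$'s.

The next theorem is due to Yagita~\cite[\S8]{Yag}, and so is the idea of proving
injectivity by induction over the strata. We obtain surjectivity by counting.

\begin{theorem}\label{On}
Restriction is an isomorphism $R_n\to L_n^{\Sigma_n}$. For $n\geq2$ we have
$\HH_{O_n}(U)=R_n/c_n$, and \eqref{loc2} is a short exact sequence
\begin{equation}\label{ses}
0\to R_n/c_n\xrightarrow{\rho}R_{n-1}\{1,x\}\xrightarrow{\delta}R_{n-2}\to0 .
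\end{equation}
\end{theorem}

\begin{proof}
The list $1,u,v,uv,v^2,uv^2,\dots$ is an $\F[\tau]$-basis of $L_1$. Taking orbit
sums of monomials, we get an $\F[\tau]$-basis of $L_n^{\Sigma_n}$ indexed by the
multisets of $n$ members of this list. Setting $u_1=v_1=0$ deletes one member
$1$ from a multiset, and gives zero if there is none. Hence
$L_n^{\Sigma_n}\to L_{n-1}^{\Sigma_{n-1}}$ is onto.

The theorem holds for $n\leq1$. Let $n\geq2$, and assume it for smaller $n$. We
claim that
\[
\delta(xb)=b|_{O_{n-2}}\qquad(b\in R_{n-1}).
\]
Since $R_{n-2}$ is torsion-free, we may multiply $b$ by a power of $\tau$. By
\eqref{BL} we may thus assume that $b$ is a polynomial in $\tau$ and the $w_k'$.
Let $\tilde b\in R_n$ be the same polynomial in $\tau$ and the $w_k$. Then
$xb=x\tilde b$ by \eqref{whit}, so
$\delta(xb)=\delta(x)\,\tilde b|_{O_{n-2}}=b|_{O_{n-2}}$, as claimed.

It follows that $\delta$ is onto. So $\HH_{O_n}(U)$ embeds in $R_{n-1}\{1,x\}$
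and is torsion-free. By \eqref{loc1} and \eqref{div}, every torsion class in
$R_n$ is $c_n$ times a torsion class of smaller degree. Hence $R_n$ is
torsion-free. Comparison with singular cohomology now shows that $R_n$ embeds in
$L_n^{\Sigma_n}$. In particular $c_n$ acts injectively, so
$\HH_{O_n}(U)=R_n/c_n$ and \eqref{ses} is exact.

Let $F_n=\sum\dim R_n^{p,j}\,\alpha^p\beta^j$. By \eqref{ses},
\[
(1-\alpha^{2n}\beta^n)F_n=(1+\alpha\beta)F_{n-1}-\alpha\beta F_{n-2}.
\]
The series of the $L_n^{\Sigma_n}$ satisfy the same recursion. Indeed
$c_n=v_1\cdots v_n$ multiplies each member of a multiset by $v$. So
$L_n^{\Sigma_n}/c_n$ has as a basis the multisets which contain $1$ or $u$, and
inclusion--exclusion gives the right side. Thus $R_n$ and $L_n^{\Sigma_n}$ have
the same finite dimension in each bidegree.
\end{proof}

\begin{cor}\label{An}
For $n\geq1$, the ring $R_n$ is a domain and $A_n$ is torsion-free. For
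$n\geq2$, the class $c_n$ acts injectively on $A_n$, and
$\HH_{SO_{n+1}}(B)=A_n$.
\end{cor}

\begin{proof}
The ring $L_n$ is a domain, so $c_1a$ is symmetric only if $a$ is. Hence $A_n$
embeds in $L_n/c_1$, which is free over the domain
$\F[\tau,v_1,\dots,v_n]/(v_1+\dots+v_n)$. In this domain $\tau\neq0$, and
$v_1\cdots v_n\neq0$ if $n\geq2$. The last assertion follows from \eqref{open}
and from (b) for the origin in the representation $\det$, whose Chern class
$c_1$ acts injectively on $R_n$.
\end{proof}

For odd $n$ we have $O_n=\mu_2\times SO_n$, so $S_n$ is a retract of $R_n$ and
realization is injective on it. From now on $n=2m$ is even.

\section{Comparison of $\HH(BO_{2m})$ and $\HH(BSO_{2m})$}

\subsection{The complex}
For a smooth $O_n$-scheme $X$ define a chain complex $K(X)$ by
\[
K_0(X)=\HH_{SO_n}(X),\qquad K_r(X)=\HH_{O_n}(X)/c_1\quad(r\geq1).
\]
The differential $K_1\to K_0$ is $\epsilon^*$, and all the others are
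multiplication by $w_1$. This is a complex of $R_n$-modules, because
$\epsilon^*c_1=\epsilon^*w_1=0$ and $w_1^2=\tau c_1$. We denote its homology by
$h_r(X)$. The index $r$ is called the position; degree and bidegree keep their
cohomological meaning.

When $X$ is a point we write $K(n)$ and $h_r(n)$. Thus
\[
h_0(n)=S_n/I_n,\qquad\text{where } I_n=\epsilon^*R_n .
\]
For $n\geq4$ we have $K(C)=K(n-2)$ by 1.2.

\begin{lemma}\label{exact}
For $n\geq4$ the complex $K(B)$ is exact.
\end{lemma}

\begin{proof}
By \eqref{open} and \eqref{whit}, $K_r(B)=A_{n-1}\{1,w_1\}$ for $r\geq1$, and
$w_1^2=0$ there. By Corollary~\ref{An}, $K_0(B)=A_{n-1}$. The map $\epsilon^*$
is $A_{n-1}$-linear and sends $1$ to $1$ and $w_1$ to $0$.
\end{proof}

\subsection{Determination of the homology}

\begin{prop}\label{key}
Let $n=2m\geq2$.
\begin{enumerate}[(1)]
\item The $P_n$-module $h_0(n)$ is free, with a basis represented by classes
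$y_{i,m}\in S_n$ of bidegree $(n,m+i)$, $0\leq i\leq m-1$.
\item For $r\geq1$, the $P_n$-module $h_r(n)$ is free on one generator of
bidegree $(n+1,n)$.
\item For $n\geq4$, the class $c_n$ acts injectively on $S_n$, the sequence
\begin{equation}\label{tors}
0\to h_0(n-2)\xrightarrow{\iota_*}S_n/c_n\xrightarrow{\rho}A_{n-1}
\end{equation}
is exact, and $y_{i,m}\equiv\iota_*y_{i,m-1}\pmod{c_n}$ for $i\leq m-2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The case $n=2$.} By Theorem~\ref{On}, $A_2$ is free over $\F[\tau,c_2]$ on
$1$, $w_1$, $w_2$ and $s=u_1v_2+u_2v_1$. In $R_2$ we have $w_1w_2=\tau s$ and
$w_1s=c_1w_2$. Since $SO_2=\Gm$, we have $S_2=\F[\tau,\theta]$, and
\[
\epsilon^*c_2=\theta^2,\qquad\epsilon^*w_2=\tau\theta,\qquad
\epsilon^*w_1=\epsilon^*s=0 .
\]
So in each position $r\geq1$ the cycles are $\F[\tau,c_2]\{w_1,s\}$ and the
boundaries are $\F[\tau,c_2]\{w_1,\tau s\}$. Therefore $h_r(2)=\F[c_2]\{s\}$
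with $s$ of bidegree $(3,2)$, and $h_0(2)=\F[c_2]\{\theta\}$. We put
$y_{0,1}=\theta$.

\smallskip
Now let $n\geq4$, and assume the proposition for $n-2$.

\smallskip
\emph{From $C$ to $U$.} Consider the chain maps
\[
K(U)\xrightarrow{\rho}K(B)\xrightarrow{\delta}K(n-2).
\]
In positions $r\geq1$ they form a short exact sequence. Indeed \eqref{ses}
remains exact modulo $c_1$, since $c_1$ acts injectively on $R_{n-2}$. In
position $0$ they are part of \eqref{loc2} for $SO_n$. Using
Lemma~\ref{exact}, we find
\[
\delta K_0(B)=\delta\epsilon^*K_1(B)=\epsilon^*\delta K_1(B)=I_{n-2}.
\]
Hence $\iota_*$ identifies $h_0(n-2)$ with the kernel $D$ of $\rho$ on $K_0(U)$.
Put $N=\Ker\delta$ and $N'=\delta K(B)$, and regard $D$ as a complex in position
$0$. We have short exact sequences of complexes
\[
0\to N\to K(B)\to N'\to0,\qquad 0\to D\to K(U)\to N\to0 .
\]

The complex $N'$ has the same homology as $K(n-2)$ in positions $\geq1$, and
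$K(B)$ is exact. So the first sequence gives isomorphisms
\[
h_{r+1}(n-2)\cong H_r(N)\qquad(r\geq0).
\]
They are obtained by lifting along $\delta$ and then applying the differential,
so they raise the bidegree by $(1,1)$ if $r=0$ and by $(2,2)$ if $r\geq1$. By
(2) for $n-2$, each $H_r(N)$ is therefore free over $P_{n-2}$ on one generator.
Its bidegree is $(n,n-1)$ if $r=0$, and $(n+1,n)$ if $r\geq1$.

In the homology sequence of the second short exact sequence, the only connecting
map is $H_1(N)\to D$. It preserves the degree. Its source lies in odd degrees
and, by (1) for $n-2$, its target lies in even degrees. So it vanishes, and we
obtain
\[
0\to D\to h_0(U)\to H_0(N)\to0,\qquad h_r(U)\cong H_r(N)\quad(r\geq1).
\]
Thus every $h_r(U)$ is free over $P_{n-2}$. For $r\geq1$ it has one generator,
of bidegree $(n+1,n)$. A basis of $h_0(U)$ consists of the classes
$\iota_*y_{i,m-1}$, of bidegree $(n,m+i)$ for $0\leq i\leq m-2$, and one more
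class of bidegree $(n,n-1)$.

\smallskip
\emph{From $U$ to a point.} By \eqref{loc1} and Theorem~\ref{On}, the map
$K(n)\to K(U)$ is onto in positions $r\geq1$, and it is bijective in degrees
$\leq2n-2$ in every position. Since $n+2\leq2n-2$, the generators just found
lift to cycles of $K(n)$. We call the lifts in position $0$
\[
y_{0,m},\ \dots,\ y_{m-2,m},\ y_{m-1,m},
\]
in the order listed. It follows that $h_r(n)\to h_r(U)$ is onto for every $r$.

Since $h_0(n)\to h_0(U)$ and $K_1(n)\to K_1(U)$ are onto, so is
$S_n\to K_0(U)$. By \eqref{loc1}, $c_n$ acts injectively on $S_n$ and
$K_0(U)=S_n/c_n$. This proves (3). Together with Corollary~\ref{An}, it also
shows that
\[
0\to K(n)\xrightarrow{c_n}K(n)\to K(U)\to0
\]
is exact. The last map is onto in homology. Hence $c_n$ acts injectively on each
$h_r(n)$, with quotient $h_r(U)$. Lemma~\ref{nak} gives (1) and (2).
\end{proof}

\section{$\HH(BSO_{2m})$}

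Let $Y_m=\Ker t$ be the torsion submodule of $S_n$, where $n=2m$. We have
$Y_1=0$, because $S_2=\F[\tau,\theta]$.

\subsection{The kernel of realization}
We prove Theorem~\ref{main}(1). Let $m\geq2$. The module $h_0(n-2)$ is torsion,
by \eqref{BL} and the surjectivity of $\epsilon^*$ in singular cohomology. The
module $A_{n-1}$ is torsion-free. So \eqref{tors} shows that the torsion
submodule of $S_n/c_n$ is
\[
\iota_*h_0(n-2)=P_{n-2}\{\iota_*y_{0,m-1},\dots,\iota_*y_{m-2,m-1}\}.
\]
Since $S_n\to S_n/c_n$ is injective in degree $n$, the classes
$y_{0,m},\dots,y_{m-2,m}$ are torsion. By \eqref{div} we have
$Y_m\cap c_nS_n=c_nY_m$. Hence $Y_m/c_n$ embeds in the module displayed above,
and these classes map to its basis. As $c_n$ acts injectively, Lemma~\ref{nak}
yields
\[
Y_m=P_n\{y_{0,m},\dots,y_{m-2,m}\}. \qed
\]

Combining this with Proposition~\ref{key}(1), we get the decomposition
\begin{equation}\label{dec}
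S_n=I_n\oplus Y_m\oplus P_n\{y_{m-1,m}\}\qquad(m\geq1).
\end{equation}

\subsection{The generators}
We compare our classes with those of~\cite[3.3]{HN}. Among the basis elements in
the proof of Theorem~\ref{On}, the only one of bidegree $(n,n)$ is $w_n$. By
\eqref{BL}, $\epsilon^*$ is onto in this bidegree. Hence
\[
\tau y_{m-1,m}=\tau a+\lambda w_n\qquad\text{for some } a\in I_n,\ \lambda\in\F,
\]
with $a$ of bidegree $(n,n-1)$. The class $y_{m-1,m}-a$ is nonzero, and $Y_m$
vanishes in its bidegree. So $\lambda=1$, and $y_{m-1,m}-a$ is the unique class
$\overline{w_n}$ with $\tau\overline{w_n}=w_n$. Since $\iota_*$ kills $I_n$, we
conclude that modulo $c_{2m+2}$
\[
y_{m-1,m+1}\equiv\iota_*\overline{w_{2m}},\qquad
y_{i,m+1}\equiv\iota_*y_{i,m}\quad(i\leq m-2).
\]
This is the inductive definition of Yagita's classes given in~\cite{HN}.

\subsection{Multiplicative relations}

\begin{lemma}\label{wt}
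If $z\in S_n$ is homogeneous of positive weight, then $zy_{i,m}\in I_n$ for
$0\leq i\leq m-1$.
\end{lemma}

\begin{proof}
The class $y_{i,m}$ has weight $2i$, and Chern classes have weight $0$. So
$S_n/I_n$ vanishes in weights greater than $2m-2$. This settles the case
$i=m-1$, and in particular $m=1$. We proceed by induction on $m$, and take
$i\leq m-2$.

Let $\widetilde C$ be the variety of pairs $(\ell,\xi)$, where $\ell\subset V$
is an isotropic line and $\xi\in\ell$. The projection
$f\colon\widetilde C\to V$ is projective, and over $U$ it is
$\iota\colon C\to U$. The variety $\widetilde C$ is a line bundle over the
quadric of isotropic lines. This quadric is homogeneous under $G_n$, with
stabilizer $(\Gm\times G_{n-2})\ltimes\mathbb{A}^{n-2}$. By (a) and (c) we have
\[
\HH_{O_n}(\widetilde C)=R_{n-2}[\theta],\qquad
\HH_{SO_n}(\widetilde C)=S_{n-2}[\theta],
\]
and restriction to $C$ sets $\theta=0$. By (d), $f_*y_{i,m-1}\in S_n$ restricts
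to $\iota_*y_{i,m-1}$ on $U$. Restriction to $U$ is injective in degree $n$, so
$f_*y_{i,m-1}=y_{i,m}$.

Write $f^*z=\sum z_k\theta^k$. Each $z_k\in S_{n-2}$ has the same weight as $z$,
so $z_ky_{i,m-1}\in I_{n-2}$ by induction. Since $f_*$ commutes with
$\epsilon^*$, the projection formula gives
\[
zy_{i,m}=f_*\Bigl(\sum z_ky_{i,m-1}\theta^k\Bigr)
\in f_*\bigl(I_{n-2}[\theta]\bigr)\subset I_n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
We have $I_n\cap Y_m=0$ by \eqref{dec}. So Lemma~\ref{wt} shows that every class
of positive weight annihilates $Y_m$. This includes $\tau$, and $y_{i,m}$ for
$i>0$. The odd Chern classes annihilate $Y_m$ because they have degree
$2$ modulo $4$, while $Y_m$ lies in degrees congruent to $n$ modulo $4$.

To see that $y_{0,m}$ annihilates $Y_m$, it remains to consider $y_{0,m}^2$. The
normal bundle of $C$ in $U$ is trivialized by $q$, so $\iota^*\iota_*=0$. With
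$a=y_{0,m-1}$ we get
\[
y_{0,m}^2\equiv(\iota_*a)^2=\iota_*(a\cdot\iota^*\iota_*a)=0\pmod{c_n}.
\]
Thus $y_{0,m}^2$ lies in $c_nY_m$. It has degree $2n$, and $c_nY_m$ begins in
degree $3n$, so it is zero. We have shown that $\mathfrak aY_m=0$.

By Theorem~\ref{On}, $R_n$ has no classes of negative weight, and its part of
weight $0$ is $\F[c_1,\dots,c_n]$. Hence \eqref{dec} gives
$S_n=P_n+\mathfrak a$. The sum is direct, since $P_n$ acts faithfully on $Y_m$.
\end{proof}

\end{document}
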